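\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}

\title{A short proof of the intersection theorem\\ for adelic groups on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Budylin and Gorchinskiy on intersections of adelic groups on a regular surface. The only input from the theory of adeles is their definition and left exactness. In the projective case a dimension count replaces Serre duality, and the proof covers all flat quasicoherent sheaves.
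\end{abstract}

\section{Introduction}

The construction of Parshin~\cite{Par} and Beilinson~\cite{Bei} attaches a group $\A_I(\Fc)$ to a quasicoherent sheaf $\Fc$ on a surface $X$ and a set of codimensions $I\subset\{0,1,2\}$. For regular $X$ and flat $\Fc$, these groups lie in $\A_{012}(\Fc)$, and one may ask whether $\A_I(\Fc)\cap\A_J(\Fc)=\A_{I\cap J}(\Fc)$.

For the structure sheaf of a projective surface this goes back to~\cite[Prop.~4.3]{FP}. Budylin and Gorchinskiy~\cite{BG} proved it in three cases: when $I\cap J=I\smallsetminus\{0\}$, when the ground field $k$ is uncountable, and when $X$ is projective and $\Fc$ is locally free of finite rank. Badulin~\cite{Bad} extended the first case to a class of normal excellent schemes and the third to normal projective surfaces, by studying local factors of adeles and limits of sections over thickened subschemes.

This note reproves all three cases. On sheaves supported on curves the intersection property is a formal consequence of the definition of adeles. This settles the first case and reduces the other two to one identity,
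$$
\A_{01}(\OO_X)\cap\A_{02}(\OO_X)=k(X)\,.
$$
For uncountable $k$, the identity comes from linear algebra over $k[t]$. For projective $X$, the quotient of the left side by the right side is a vector space over $k(X)$ of finite dimension over $k$, so it is zero. We thereby dispense with the following ingredients of~\cite{BG}: the structure of local factors, the behaviour of adeles under finite morphisms, tensor products and inverse images, the adelic computation of cohomology, the flatness of Noether normalization, and Serre duality.

We keep several ideas of~\cite{BG}: removing the index $0$ by passing to the generic fibre, restricting adeles to curves, using Noether normalization, and choosing a scalar that avoids the roots of countably many polynomials. The last device is also familiar from the theory of separately polynomial functions~\cite{Pal}. The affine case is closely related to the completeness of a domain $R$ in the topology of non-zero ideals, which Gruson~\cite[Prop.~3.2]{Gru} proved for $k[s,t]_{(s,t)}$ and Thorup~\cite{Tho} for polynomial rings in at least two variables, with $k$ uncountable. Our dimension count exploits an analogue of the classical fact that $\widehat R/R$ is a vector space over the fraction field of $R$, cf.~\cite[(3.1)]{Tho}. None of these results is used below.

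\section{Statement of the main result}\label{sec:prel}

Throughout, $X$ is a regular irreducible surface over a field $k$, $K$ is its function field, and $\Kc$ is the constant sheaf with fibre $K$. Thus $\Kc=\varinjlim\OO_X(D)$, where $D$ runs over effective divisors. All sheaves are quasicoherent, and $\Gc_\eta:=\Gc\otimes\Kc$; this sheaf is a direct sum of copies of $\Kc$. The letter $x$ denotes a closed point, and $C$ denotes an integral curve on $X$ or its generic point. For a torsion $\OO_{X,C}$-module $M$, let $[M]$ be its direct image on $X$, that is, the sheaf equal to $M$ on open sets that meet $C$ and to zero on the others.

We recall the definition of adeles~\cite{Bei},~\cite[Sec.~2.1,~2.2]{Hub}, writing $\A_I(\Gc)$ for the group $\A_X(I,\Gc)$ of~\cite{BG}. For coherent $\Gc$, put $\Gc_{C,n}:=[\Gc_C/\m_C^n\Gc_C]$ and
\begin{align*}
\A_\varnothing(\Gc)&=H^0(\Gc), &
\A_1(\Gc)&=\prod_C\varprojlim_n H^0(\Gc_{C,n})=\prod_C\widehat\Gc_C,\\
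\A_2(\Gc)&=\prod_x\widehat\Gc_x, &
\A_{12}(\Gc)&=\prod_C\varprojlim_n\A_2(\Gc_{C,n}).
\end{align*}
On an arbitrary sheaf, such as $\Gc_{C,n}$, each functor is the colimit of its values on coherent subsheaves. The maps $\Gc\to\Gc_{C,n}$ and $H^0\to\A_2$ induce, respectively, the rows and the columns of a commutative square
\begin{equation}\label{eq:square}
\begin{CD}
H^0(\Gc)@>>>\A_1(\Gc)\\
@VVV @VVV\\
\A_2(\Gc)@>>>\A_{12}(\Gc).
\end{CD}
\end{equation}
The remaining four groups are
$$
\A_{\{0\}\cup I}(\Gc)=\A_I(\Gc_\eta),\qquad I\subset\{1,2\}\,.
$$
The morphism $\Gc\to\Gc_\eta$ joins the squares for $\Gc$ and $\Gc_\eta$ into a commutative cube, which gives the maps $\A_I(\Gc)\to\A_J(\Gc)$ for $I\subset J\subset\{0,1,2\}$.

The one fact about adeles that we quote is that \emph{the functors $\A_I$ are additive, left exact, and commute with filtered colimits}~\cite[Sec.~2.1]{Hub}. In particular, they commute with direct sums. Note also that $H^0(\Gc)\to\A_2(\Gc)$ is always injective: apply Krull's intersection theorem to the coherent subsheaves of $\Gc$.

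\begin{lemma}\label{lemma-chase}
Let $\Phi\to\Psi$ be a morphism of left exact functors and let $\Gc\subset\Hc$ be sheaves. If the morphism is injective on $\Hc$ and on $\Hc/\Gc$, then $\Phi(\Gc)=\Phi(\Hc)\cap\Psi(\Gc)$ inside $\Psi(\Hc)$.
\end{lemma}
\begin{proof}
An element of the intersection vanishes in $\Psi(\Hc/\Gc)$, hence in $\Phi(\Hc/\Gc)$, so it lies in $\Phi(\Gc)$. The other inclusion is clear.
\end{proof}

A torsion sheaf $\Tc$ has a natural map to $\Tc':=\bigoplus_C[\Tc_C]$, whose kernel consists of the sections with finite support. Call $\Tc$ \emph{pure} if this map is injective.

If $\Fc$ is flat, then $\Fc\subset\Fc_\eta$ and $\Fc_\eta/\Fc$ is pure. Indeed, on an affine open set $\Spec R$, normality of $R$ gives an injection $K/R\to\bigoplus_{\operatorname{ht}\p=1}(K/R)_\p$, and tensoring with $\Fc$ preserves it. Subsheaves of pure sheaves are pure. Hence $\Lc|_D\subset\Lc_\eta/\Lc(-D)$ is pure for every invertible sheaf $\Lc$ and effective divisor $D$.

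\begin{lemma}\label{lemma-pure}
For a pure sheaf $\Tc$, all maps in the square~\eqref{eq:square} are injective and $H^0(\Tc)=\A_1(\Tc)\cap\A_2(\Tc)$.
\end{lemma}
\begin{proof}
If $\Tc$ is coherent, then $\Tc_C=0$ for all but finitely many $C$, and $\Tc_{C,n}=[\Tc_C]$ for large $n$. So the square is
$$
\begin{CD}
H^0(\Tc)@>>>H^0(\Tc')\\
@VVV @VVV\\
\A_2(\Tc)@>>>\A_2(\Tc').
\end{CD}
$$
Passing to colimits gives the same description for any $\Tc$. The rows are injective by left exactness, and $H^0\to\A_2$ is injective on all sheaves. Now apply Lemma~\ref{lemma-chase} to $H^0\to\A_2$ and $\Tc\subset\Tc'$.
\end{proof}

\begin{rmk}\label{rmk-vanish}
Let $\Lc$ be invertible, let $y\in X$ have codimension $i\in\{1,2\}$, and let $a\in\A_i(\Lc)$. If $a$ vanishes in $\A_i(\Lc|_D)$, then its component $a_y$ is divisible by a local equation of $D$. If this happens for divisors $D$ of arbitrarily large multiplicity at $y$, then $a_y\in\bigcap_n\m_y^n\widehat\Lc_y=0$.
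\end{rmk}

\begin{prop}\label{prop-inj}
For flat $\Fc$, all the maps $\A_I(\Fc)\to\A_{012}(\Fc)$ are injective.
\end{prop}
\begin{proof}
Let $\Lc$ be invertible and $i\in\{1,2\}$. By Lemma~\ref{lemma-pure}, an element of the kernel of $\A_i(\Lc)\to\A_{12}(\Lc)$ vanishes in $\A_i(\Lc|_D)$ for every $D$, so it is zero by Remark~\ref{rmk-vanish}. As $H^0\subset\A_2$, the morphism $\A_I\to\A_{12}$ is injective on invertible sheaves for every $I\subset\{1,2\}$. Taking colimits and direct sums, we find that it is injective on $\Kc$ and on $\Fc_\eta$. Therefore
$$
\A_I(\Fc)\subset\A_I(\Fc_\eta)\subset\A_{12}(\Fc_\eta)=\A_{012}(\Fc),\qquad I\subset\{1,2\}\,,
$$
and these chains contain all eight groups.
\end{proof}

We can now state the theorem.

\begin{theor}\label{theor-main}
For a flat quasicoherent sheaf $\Fc$ on $X$ and $I,J\subset\{0,1,2\}$, the equality
$$
\A_I(\Fc)\cap\A_J(\Fc)=\A_{I\cap J}(\Fc)
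$$
of subgroups of $\A_{012}(\Fc)$ holds under each of the following conditions:
\begin{itemize}
\item[(i)] $I\cap J=I\smallsetminus\{0\}$;
\item[(ii)] $k$ is uncountable;
\item[(iii)] $X$ is projective.
\end{itemize}
\end{theor}

This is the main theorem of~\cite{BG}, except that there condition~(iii) also requires $\Fc$ to be locally free of finite rank. The three conditions are treated in Sections~\ref{sect:i},~\ref{sect:ii} and~\ref{sect:iii}.

\section{The case of condition (i)}\label{sect:i}

\begin{proof}[Proof of Theorem~\ref{theor-main}(i)]
For $S\subset\{1,2\}$, the morphism $\A_S\to\A_{12}$ is injective on $\Fc_\eta$ by Proposition~\ref{prop-inj} and on $\Fc_\eta/\Fc$ by Lemma~\ref{lemma-pure}. So Lemma~\ref{lemma-chase} gives
\begin{equation}\label{eq:zero}
\A_S(\Fc)=\A_{\{0\}\cup S}(\Fc)\cap\A_{12}(\Fc)\,.
\end{equation}
Under condition~(i), either $I\subset J$ and the claim is trivial, or $0\in I$ and $I\smallsetminus\{0\}\subset J\subset\{1,2\}$. In the latter case take $S=I\smallsetminus\{0\}$ in~\eqref{eq:zero}.
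\end{proof}

\section{The case of condition (ii)}\label{sect:ii}

We begin with a reduction that serves for condition~(iii) as well. Let $P(\Gc)$ be the kernel of the difference map $\A_1(\Gc)\oplus\A_2(\Gc)\to\A_{12}(\Gc)$. The functor $P$ is left exact and commutes with filtered colimits and direct sums. For flat or pure $\Gc$, we have $P(\Gc)=\A_1(\Gc)\cap\A_2(\Gc)$, and we view this group inside $\A_2(\Gc)$. Lemma~\ref{lemma-pure} says that $P=H^0$ on pure sheaves. By functoriality, $P(\Kc)$ is a $K$-vector space with the subspace $K=H^0(\Kc)$.

\begin{lemma}\label{lemma-reduction}
If $P(\Kc)=K$, then the equality of Theorem~\ref{theor-main} holds for all flat $\Fc$ and all $I$, $J$.
\end{lemma}
\begin{proof}
Since $\Fc_\eta$ is a direct sum of copies of $\Kc$, we get $P(\Fc_\eta)=H^0(\Fc_\eta)$. Omitting $\Fc$ from the notation, this and~\eqref{eq:zero} read
$$
\A_0=\A_{01}\cap\A_{02},\quad \A_1=\A_{01}\cap\A_{12},\quad \A_2=\A_{02}\cap\A_{12},\quad \A_\varnothing=\A_0\cap\A_{12}.
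$$
Thus $\A_I=\bigcap_{i\notin I}\A_{\{0,1,2\}\smallsetminus\{i\}}$ for every $I$, and the lemma follows.
\end{proof}

Uncountability enters through the following piece of linear algebra.

\begin{lemma}\label{lemma-linear}
Let $k$ be uncountable and let $M$ be a submodule of a product of free $k[t]$-modules. Let $N\subset M$ be a countably generated submodule such that $M=N+(t-\lambda)M$ for all $\lambda\in k$. Then $M/N$ is a torsion module.
\end{lemma}
\begin{proof}
Let $r_1,r_2,\ldots$ generate $N$, and suppose that $a\in M$ is not torsion modulo $N$. Let $W_n$ be the span of $a,r_1,\ldots,r_n$ in $M\otimes_{k[t]}k(t)$. The $k[t]$-linear forms $M\to k[t]$ separate the elements of $M$, hence those of $W_n$, so they span the dual of $W_n$ over $k(t)$. Since $a$ is outside the span of $r_1,\ldots,r_n$, clearing denominators yields a form $\ell_n\colon M\to k[t]$ with
$$
\ell_n(r_1)=\ldots=\ell_n(r_n)=0,\qquad \ell_n(a)\ne0\,.
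$$
Choose $\lambda\in k$ that is a root of none of the polynomials $\ell_n(a)$, and write $a=r+(t-\lambda)b$ with $r\in N$, $b\in M$. For large $n$, we get $\ell_n(a)=(t-\lambda)\ell_n(b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor-main}(ii)]
First let $X=\Spec R$. We show that the $R$-module $M:=P(\OO_X)$ equals $R$. For non-zero $f\in R$, the sheaf $\OO_X/f\OO_X$ is pure, so there is an exact sequence
$$
0\longrightarrow M\stackrel{f}{\longrightarrow}M\longrightarrow R/fR\,.
$$
The last map extends the projection $R\to R/fR$, whence $M=R+fM$.

By Noether normalization, $R$ is finite over a polynomial subring $k[s,t]$. Consider the map
$$
M\longrightarrow\prod_{0\ne g\in k[s]}R/gR\,.
$$
Every closed point is a zero of some $g$, so Remark~\ref{rmk-vanish}, applied to the powers of $g$, shows that this map is injective. Each $R/gR$ is a finite $k[t]$-module. An element of it killed by a non-zero $q\in k[t]$ is supported on the finite set $g=q=0$, and vanishes by purity. Hence $R/gR$ is free over $k[t]$.

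As $R$ has countable dimension over $k$, Lemma~\ref{lemma-linear} applies with $N=R$. Thus $M/R$ is torsion, and so $M\subset K$ inside the $K$-vector space $P(\Kc)$. By~\eqref{eq:zero}, $M\subset K\cap\A_{12}(\OO_X)=R$.

Now let $X$ be arbitrary, $\Lc$ invertible, and $a\in P(\Lc)$. Let $U$ be an affine open set on which $\Lc$ is trivial. Discarding the points and curves that do not meet $U$ maps the square~\eqref{eq:square} for $\Lc$ to the square for $\Lc|_U$. By the affine case, there is a section of $\Lc$ over $U$ with germ $a_x$ at each $x\in U$. These sections agree on overlaps, so $P(\Lc)=H^0(\Lc)$. The colimit over $\Lc=\OO_X(D)$ gives $P(\Kc)=K$, and Lemma~\ref{lemma-reduction} applies.
\end{proof}

\section{The case of condition (iii)}\label{sect:iii}

We use that the cohomology groups of a coherent sheaf on a projective scheme over $k$ are finite-dimensional~\cite[Th.~III.5.2(a)]{Har}.

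\begin{proof}[Proof of Theorem~\ref{theor-main}(iii)]
Let $H$ be a hyperplane section of $X$ and $\Lc:=\OO_X(-H)\subset\Kc$. This sheaf has negative degree on every integral curve, so $P(\Lc|_D)=H^0(\Lc|_D)=0$ for every reduced effective divisor $D$. Each closed point lies on infinitely many curves, hence on reduced divisors of arbitrarily large multiplicity. By Remark~\ref{rmk-vanish}, $P(\Lc)=0$.

Since $P$ is left exact and $\Kc/\Lc$ is pure, $P(\Kc)$ embeds into $P(\Kc/\Lc)=H^0(\Kc/\Lc)$. Dividing by $K$ and using the cohomology sequence of $0\to\Lc\to\Kc\to\Kc/\Lc\to0$, we obtain $k$-linear embeddings
$$
P(\Kc)/K\hookrightarrow H^0(\Kc/\Lc)/K\hookrightarrow H^1(X,\Lc)\,.
$$
So the $K$-vector space $P(\Kc)/K$ has finite dimension over $k$. As $K$ has infinite dimension over $k$, this space is zero, and Lemma~\ref{lemma-reduction} applies.
\end{proof}

\begin{rmk}
Conditions~(ii) and~(iii) cannot simply be omitted: it is shown in~\cite{BG} that $P(\OO_X)\ne H^0(\OO_X)$ for every regular affine surface over a countable field.
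\end{rmk}

\end{document}
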